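\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hu}{\widehat{u}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Xp}{\mathcal{X}_{per}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assume}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Convergence to time-periodic terraces]{A short proof of convergence to
propagating terraces in time-periodic reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(t,u)$ be periodic in $t$. Ding and Matano proved that solutions of
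$u_t=u_{xx}+f(t,u)$ with initial data between two Heaviside functions converge
to the minimal propagating terrace, provided that $f$ satisfies a
non-degeneracy condition. We give a short proof that does not need this
condition. It rests on a Liouville theorem, valid for $f$ of class $C^1$ in
$u$: an entire solution lying between two shifts of a steepest periodic wave is
itself a shift of that wave. We also obtain a short proof of their theorem on
global and exponential convergence in the multistable case.
\end{abstract}
\maketitle

\section{Introduction and main results}

We study the large-time behavior of solutions of
\begin{equation}\label{E}
u_t=u_{xx}+f(t,u)\quad(t>0,\ x\in\R),\qquad u(0,\cdot)=u_0,
\end{equation}
where $u_0$ is bounded and piecewise continuous. Throughout, $f$ is locally
H\"older continuous, $f_u$ exists and is continuous, $f(t,0)=0$, and
$f(t+T,u)=f(t,u)$. (If $f$ is given only for $u\ge0$, extend it as an odd
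function of $u$.) We suppose that
\begin{equation}\label{ODE}
h'=f(t,h)
\end{equation}
has a positive $T$-periodic solution $p$. The set of $T$-periodic solutions $q$
of \eqref{ODE} with $0\le q\le p$ is denoted by $\Xp$.

A solution that decreases from $p$ to $0$ may split into several fronts. For
autonomous equations this goes back to Fife and McLeod \cite{fm,fm2}, and
Pol\'a\v{c}ik \cite{po} proved convergence to a stack of fronts for general $f$
and general data. Ducrot, Giletti and Matano \cite{dgm} named such a stack a
propagating terrace and constructed it in spatially periodic media; see also
\cite{gm}, and \cite{gr} for higher dimensions. For \eqref{E}, Heaviside data
were treated by Wang and Wang \cite{ww} and by Ding and Matano \cite{DM}.

The main result of \cite{DM} is convergence for non-monotone data lying between
two Heaviside functions. Its proof has three stages. Zero-number arguments
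first show that the limit solutions are monotone, and that each non-constant
one is a wave or a connection between two waves. Next, one end state of each
wave is shown to be stable, using a construction from \cite{DM0}. Finally, a
non-degeneracy assumption at stable states gives uniqueness of the wave. We
know of no later proof.

Here the three stages are replaced by one sliding argument and one pair of
explicit barriers (Sections \ref{s:slide} and \ref{s:liouville}). Neither uses
any information on the end states, so the non-degeneracy assumption disappears.
From outside we use only the maximum principle and the classical parabolic
estimates recalled in Section \ref{s:pre}. Statement numbers in \cite{DM} refer
to its arXiv version of September 2019.

\subsection{Propagating terrace: definitions}
An \emph{entire solution} is a solution defined for all $t\in\R$ and lying
between $0$ and $p$. A function $z$ on $\R^2$ is \emph{$c$-periodic} if
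$z(t+T,x+cT)\equiv z(t,x)$. Given $q_-<q_+$ in $\Xp$, a \emph{wave connecting
$q_-$ to $q_+$ with speed $c$} is a $c$-periodic entire solution $U$ such that
$U(t,x)\to q_\mp(t)$ as $x\to\pm\infty$, locally uniformly in $t$.

\begin{definition}\label{d:steep}
Let $v,w$ be entire solutions. We call $v$ \emph{steeper} than $w$ if there are
no $t,s\in\R$ and $x<y$ with
\[
v(t,x)<w(t,x+s)\quad\text{and}\quad v(t,y)>w(t,y+s).
\]
We call $v$ \emph{steepest} if it is steeper than every entire solution.
\end{definition}

\begin{definition}
A \emph{decomposition} consists of elements $p=p_0>p_1>\dots>p_N=0$ of $\Xp$,
called \emph{platforms}, and of waves $U_i$ connecting $p_i$ to $p_{i-1}$ with
speeds $c_i$, $1\le i\le N$. It is a \emph{propagating terrace} if
$c_1\le\dots\le c_N$. A terrace is \emph{minimal} if its platforms belong to
every terrace and each $U_i$ is steeper than every wave connecting $p_i$ to
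$p_{i-1}$.
\end{definition}

\subsection{Existence of the minimal terrace}

\begin{theorem}\label{t:exist}
Suppose that a decomposition exists, or that $\Xp$ is finite. Then there is a
minimal terrace, unique up to spatial shifts of the $U_i$. All $p_i$ and $U_i$
are steepest, and $\partial_xU_i<0$.
\end{theorem}

This is \cite[Theorem 1.8]{DM} without its part (i), which concerns stability
and isolation of the platforms. We do not reprove that part in general.
Remark \ref{r:ex} shows that it can fail when $f$ is only $C^1$ in $u$, and
Lemma \ref{l:ends} proves the portion needed in the multistable case.

\subsection{Convergence to the minimal terrace}
Let $\Omega(u)$ be the set of locally uniform limits of $u(t+k_jT,x+x_j)$, where
$k_j\to\infty$ are integers and $x_j\in\R$. Given a terrace and $\eta\in\R^N$,
put
\[
W_\eta(t,x)=\sum_{i=1}^N\big(U_i(t,x-\eta_i)-p_i(t)\big).
\]
With $H=\mathbf 1_{[0,\infty)}$, and keeping the label used in \cite{DM}, we
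consider data such that
\begin{equation}\tag{H2}
p(0)H(a_--x)\le u_0(x)\le p(0)H(a_+-x)\quad\text{for some }a_-\le a_+.
\end{equation}
Heaviside data are the case $a_-=a_+$. The main theorem is the following.

\begin{theorem}\label{t:main}
Suppose that a minimal terrace exists and that $u_0$ satisfies {\rm(H2)}. Then
\begin{equation}\label{Omega}
\Omega(u)=\{U_i(\cdot,\cdot+s):s\in\R,\ 1\le i\le N\}\cup\{p_0,\dots,p_N\},
\end{equation}
and there is $\eta\in C^1([0,\infty);\R^N)$ such that, as $t\to\infty$,
\begin{itemize}
\item[(i)] $\eta_i(t)=o(t)$ for each $i$;
\item[(ii)] $\eta_{i+1}(t)-\eta_i(t)\to\infty$ whenever $c_i=c_{i+1}$;
\item[(iii)] $\sup_{x\in\R}|u(t,x)-W_{\eta(t)}(t,x)|\to0$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.16]{DM} with Assumption 1.13 of that paper removed. It
also contains Theorems 1.10 and 1.11 there, and it shows that the connecting
orbits allowed by the latter never occur. We deduce it from a Liouville theorem.

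\begin{theorem}\label{t:liouville}
Let $U$ be a steepest wave with $U_x<0$. If an entire solution $w$ satisfies
\begin{equation}\label{trap}
U(t,x+M)\le w(t,x)\le U(t,x-M)\quad\text{on }\R^2
\end{equation}
for some $M>0$, then $w$ is a spatial shift of $U$.
\end{theorem}

The idea is to write $w(t,\xi+g(t,\xi))=U(t,\xi)$. The displacement $g$ is
nondecreasing in $\xi$, because $U$ is steepest. It solves an equation which is
linear up to an error $O(g_\xi^2)$, and an exponential substitution absorbs
this error. So if $g$ is not constant, decreasing functions of $g$ provide
sub- and supersolutions. They enclose an entire solution that crosses $U$ in
the forbidden direction.

\subsection{Convergence in a multistable case}
Stability of $q\in\Xp$ from above or below means one-sided Lyapunov stability
for \eqref{ODE}. Linear stability means $\int_0^Tf_u(t,q(t))\,dt<0$.

\begin{assume}\label{a:multi}
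The states $0$ and $p$ are linearly stable, and so is every other element of
$\Xp$ that is stable from at least one side. Moreover, $f_u$ is locally
Lipschitz in $u$, uniformly in $t$.
\end{assume}

Let $I_+$ and $I_-$ be the sets of initial values attracted by $p$ and by $0$
under \eqref{ODE}. We consider data such that
\begin{equation}\tag{H3}
\liminf_{x\to-\infty}u_0,\ \sup u_0\in I_+,\qquad
\limsup_{x\to\infty}u_0,\ \inf u_0\in I_-.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.19]{DM}}]\label{t:multi}
Under Assumption \ref{a:multi} there is a minimal terrace, unique up to shifts.
If $u_0$ satisfies {\rm(H3)}, then:
\begin{itemize}
\item[(i)] the conclusions of Theorem \ref{t:main} hold;
\item[(ii)] if $c_1<\dots<c_N$, then $\eta(t)$ has a limit $\bar\eta$, and
$|u-W_{\bar\eta}|\le C\me^{-\mu t}$ on $[0,\infty)\times\R$ for some $C,\mu>0$.
\end{itemize}
\end{theorem}

Several ingredients come from earlier work. That Heaviside data select steepest
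solutions is an idea of Kolmogorov, Petrovskii and Piskunov, developed in
\cite{dgm,gm,na,DM}. Liouville theorems for solutions trapped between two shifts
of a front were proved by sliding by Berestycki and Hamel \cite{bh}, for
bistable and KPP equations. Lemma \ref{l:slide} follows their scheme, with a
telescoping step in the style of the Choquet--Deny theorem. Using the level of
a monotone solution as a coordinate is classical (see \cite{fm2}), as is the
Cole--Hopf substitution. In Section \ref{s:multi}, the change of variables along
\eqref{ODE} is in the spirit of \cite{DM0}, the barriers are of the type in
\cite{fm,abc}, and the plan of comparing with Heaviside solutions is from
\cite{DM}.

\medskip\noindent\textbf{Outline of the paper.}
Section \ref{s:pre} collects the classical tools. Theorem \ref{t:exist} is
proved in Section \ref{s:exist}, and Theorems \ref{t:liouville} and
\ref{t:main} in Section \ref{s:H2}. Section \ref{s:multi} proves Theorem
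\ref{t:multi} and is not needed for the main theorem.

\section{Preliminaries}\label{s:pre}

The difference of two bounded solutions solves $z_t=z_{xx}+Vz$ with $V$ bounded.
By Schauder estimates, locally uniform limits of bounded solutions are
solutions, and the convergence holds in $C^{1,2}_{loc}$. The letter $C$ denotes
positive constants that may change from line to line.

\subsection{Steepness}
We need only the simplest case of Sturm's theorem (compare
\cite[Lemma 2.4]{dgm}).

\begin{lemma}\label{l:sturm}
Let $z$ be a bounded solution of $z_t=z_{xx}+Vz$ for $t>0$, with $V$ bounded.
Suppose that $z(0,\cdot)$ is piecewise continuous, nonnegative on $(-\infty,a)$
and nonpositive on $(a,\infty)$. Then there are no $t>0$ and $x<y$ with
$z(t,x)<0<z(t,y)$.
\end{lemma}

\begin{proof}
By approximation we may take $z(0,\cdot)$ continuous. By the maximum principle,
every component of $\{z\ne0\}$ in $[0,t]\times\R$ meets the initial line. So a
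path in $\{z<0\}$ would join $(t,x)$ to $\{0\}\times(a,\infty)$, and a path in
$\{z>0\}$ would join $(t,y)$ to $\{0\}\times(-\infty,a)$. Two such paths must
cross, which is absurd.
\end{proof}

\begin{lemma}\label{l:mutual}
Let $v,w$ be entire solutions, each steeper than the other. If
$v(0,x_0)=w(0,x_0+s)$, then $v\equiv w(\cdot,\cdot+s)$.
\end{lemma}

\begin{proof}
At no time does $D=v-w(\cdot,\cdot+s)$ change sign. If $D(t,\cdot)\not\equiv0$
for some $t<0$, the strong maximum principle gives $D(0,x_0)\ne0$. Hence $D=0$
for $t<0$, and then for all $t$.
\end{proof}

Definition \ref{d:steep} agrees with the notion used in the proofs of \cite{DM},
namely that $D(t,\cdot)$ is nonnegative to the left and nonpositive to the right
of each of its zeros. That property implies ours by the intermediate value
theorem. Conversely, let $v$ be steeper than $w$ and $D(t,x_0)<0$. Then $D\le0$
to the right of $x_0$ at all nearby times, so $D(t,\cdot)<0$ there by the strong
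maximum principle. Positive values are treated in the same way.

\subsection{Harnack inequality for periodic solutions}
Call $a$ \emph{uniformly H\"older} if $|a(P)-a(P')|\le C|P-P'|^\gamma$ for
$|P-P'|\le1$, with some $\gamma>0$. Let $z$ be a weak solution of
\begin{equation}\label{lin}
z_t=(Az_x+Bz)_x+Vz\quad\text{on }\R^2,
\end{equation}
where $A>0$, the functions $A,1/A,B,V$ are bounded, and $A,B$ are uniformly
H\"older. We use the interior gradient estimate and the Harnack inequality
\cite[Chapters IV and VI]{li}, \cite{as}. With
$Q_r=(t-r^2,t]\times(x-r,x+r)$, they read
\begin{gather}
\|z\|_{C^\gamma(Q_1)}+\|z_x\|_{C^\gamma(Q_1)}\le C\sup_{Q_2}|z|,\label{grad}\\
z(t-s,x+y)\le C_R\,z(t,x)\quad\text{if }z\ge0,\ R^{-1}\le s\le R,\ |y|\le R.
\label{harnack}
\end{gather}
The constants and the exponent $\gamma\in(0,1)$ do not depend on $z$ or $(t,x)$.

\begin{lemma}\label{l:per}
Let $z\ge0$ be a nonzero $c$-periodic solution of \eqref{lin}. Then $z>0$, and
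$z(P')\le C_Rz(P)$ whenever $|P-P'|\le R$. Moreover, $z_x/z$ is bounded, and
$z_x/z$ and $\log z$ are uniformly H\"older.
\end{lemma}

\begin{proof}
Replace $P'$ by $P'-n(T,cT)$, where $nT\ge R+1$, and apply \eqref{harnack}. Then
apply \eqref{grad} to $z/z(P)$ near $P$.
\end{proof}

If $U$ is a wave that is nonincreasing in $x$, the lemma applies to
$\varphi=-U_x$, which solves $\varphi_t=\varphi_{xx}+f_u(t,U)\varphi$. Thus
$\varphi>0$ and
\begin{equation}\label{incr}
C_R^{-1}\varphi(t,x)\le\frac{U(t,x+y)-U(t,x+y')}{y'-y}\le C_R\,\varphi(t,x)
\quad(-R\le y<y'\le R).
\end{equation}
In particular $\varphi$ is bounded, and $\varphi\to0$ as $|x-ct|\to\infty$.

\section{Existence of the minimal terrace}\label{s:exist}

Let $\hu$ solve \eqref{E} with $u_0=p(0)H(-x)$. For $t>0$, the function
$\hu(t,\cdot)$ decreases strictly from $p(t)$ to $0$. For $0<\alpha<p(0)$ and
$k\ge1$, define $a_k(\alpha)$ by $\hu(kT,a_k(\alpha))=\alpha$.

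Let $\cS$ be the set of steepest entire solutions that are nonincreasing in $x$.
It contains $0$ and $p$. It is closed under shifts in $x$, shifts in $t$ by
multiples of $T$, and locally uniform limits. By the strong maximum principle,
each $w\in\cS$ is either independent of $x$ or satisfies $w_x<0$.

\begin{lemma}\label{l:S}
For each $\alpha\in(0,p(0))$ there is exactly one $w_\alpha\in\cS$ with
$w_\alpha(0,0)=\alpha$, and
\begin{equation}\label{walpha}
\hu(t+kT,x+a_k(\alpha))\to w_\alpha(t,x)\quad\text{locally uniformly as }k\to\infty.
\end{equation}
If $w_\alpha$ is independent of $x$, then it is $T$-periodic.
\end{lemma}

\begin{proof}
Write $a_k=a_k(\alpha)$. For any entire solution $v$ and any $s$, Lemma
\ref{l:sturm} applies to $\hu(t,x+a_k)-v(t-kT,x+s)$. So every subsequential
limit in \eqref{walpha} is steepest. Lemma \ref{l:mutual} gives uniqueness, and
hence convergence of the whole sequence.

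Suppose that $w_\alpha=h(t)$ and $h(T)>\alpha$. For each $R$, \eqref{walpha}
gives $\hu((k+1)T,a_k+R)>\alpha$ for large $k$. Thus $a_{k+1}-a_k\to\infty$. But
comparison gives $\hu\le p(0)\me^{(L+1)t-x}$, where $L$ is a Lipschitz constant
of $f$ in $u$, so that $a_k\le Ck$. This is a contradiction. The case
$h(T)<\alpha$ is excluded in the same way by $p-\hu\le p(0)\me^{(L+1)t+x}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Let $\mathcal P$ be the set of elements of $\cS$ that are independent of $x$. By
Lemma \ref{l:S}, $\mathcal P\subset\Xp$. No $h\in\mathcal P$ lies strictly
between the end states of a wave $V$, since $h-V$ would then pass from negative
to positive values. So $\mathcal P$ is contained in the set of platforms of
every decomposition. Under either hypothesis $\mathcal P$ is therefore finite,
say $p=p_0>\dots>p_N=0$.

Fix $\alpha_i\in(p_i(0),p_{i-1}(0))$ and put $U_i=w_{\alpha_i}$. Then
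$\partial_xU_i<0$, and the limits of $U_i$ as $x\to\pm\infty$ belong to
$\mathcal P$. By Lemma \ref{l:mutual}, $U_i(0,\cdot)$ takes none of the values
$p_j(0)$. Hence these limits are $p_i$ and $p_{i-1}$. It follows that
$U_i(T,c_iT)=\alpha_i$ for a unique $c_i$. By Lemma \ref{l:mutual} again, $U_i$
is $c_i$-periodic.

Put $a_{i,k}=a_k(\alpha_i)$. From \eqref{walpha}, the strict monotonicity of
$U_i$, and $U_i(0,\cdot)>p_i(0)>\alpha_{i+1}$, we get
\begin{equation}\label{aik}
a_{i,k+1}-a_{i,k}\to c_iT,\qquad a_{i+1,k}-a_{i,k}\to\infty\qquad(k\to\infty).
\end{equation}
Thus $c_i\le c_{i+1}$, and we have a terrace. It is minimal, because the $U_i$
are steepest and every terrace is a decomposition. Two minimal terraces have the
same platforms by definition, and the same waves up to shifts by Lemma
\ref{l:mutual}.
\end{proof}

\section{Asymptotic behavior for initial data satisfying (H2)}\label{s:H2}

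In the next two subsections $U$ is a wave with speed $c$ and $\varphi=-U_x>0$.

\subsection{Trapped solutions are waves}\label{s:slide}

\begin{lemma}\label{l:slide}
An entire solution $w$ satisfying \eqref{trap} is $c$-periodic, and $w_x<0$.
\end{lemma}

\begin{proof}
By \eqref{trap} and \eqref{incr}, $|w-U|\le C\varphi$. Then \eqref{grad} and
Lemma \ref{l:per} give $|w_x|\le C\varphi$. Fix $\tau\in\{0,T,-T\}$ and set
\[
z_d(t,x)=w(t+\tau,x+c\tau-d)-w(t,x).
\]
By \eqref{trap}, $z_d\ge0$ for $d\ge2M$. Let $d_*$ be the least nonnegative
number such that $z_d\ge0$ for all $d\ge d_*$, and suppose that $d_*>0$.

For $0\le d\le2M$ we have $|\partial_dz_d|\le C\varphi$. The minimality of $d_*$
therefore forces $\inf z_{d_*}/\varphi=0$. Choose points $P_n$ with
$z_{d_*}(P_n)=o(\varphi(P_n))$, and an integer $\ell$ with $\ell d_*\ge2M+1$. Put
\[
\sigma=(\tau,c\tau-d_*),\qquad P_n'=(t_n,x_n)=P_n-\ell\,(T,cT).
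\]
For $0\le j<\ell$, the point $P_n'+j\sigma$ lies at a fixed distance from $P_n$
and is earlier by at least $T$. Hence \eqref{harnack} gives
\[
w(P_n'+\ell\sigma)-w(P_n')=\sum_{j=0}^{\ell-1}z_{d_*}(P_n'+j\sigma)=o(\varphi(P_n)).
\]
By \eqref{trap} and \eqref{incr}, however, the left side is at least
\[
U(t_n,x_n-M-1)-U(t_n,x_n-M)\ge C^{-1}\varphi(P_n')=C^{-1}\varphi(P_n).
\]
This contradiction shows that $d_*=0$.

The choice $\tau=0$ now shows that $w$ is nonincreasing in $x$. The choices
$\tau=\pm T$, with $d=0$, show that $w$ is $c$-periodic. So $w$ is a wave, and
$w_x<0$ by Lemma \ref{l:per}.
\end{proof}

\subsection{Proof of the Liouville theorem}\label{s:liouville}
By Lemma \ref{l:per}, $b=\varphi_x/\varphi=U_{xx}/U_x$ is bounded and uniformly
H\"older. Let $G(t,\xi)$ be a bounded $C^{1,2}$ function with $G_\xi\ge-1/2$.
Define the displaced profile $v$ by
\begin{equation}\label{displace}
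v(t,\xi+G(t,\xi))=U(t,\xi).
\end{equation}
With $\rho=1+G_\xi$, differentiation gives $\rho v_x=U_x$, $v_t+v_xG_t=U_t$ and
$\rho^2v_{xx}+v_xG_{\xi\xi}=U_{xx}$. Since $f(t,v)=U_t-U_{xx}$, we obtain
\begin{equation}\label{N}
v_t-v_{xx}-f(t,v)=\frac{\varphi}{\rho}\,\cN[G],\qquad
\cN[G]:=G_t-\frac{G_{\xi\xi}}{\rho^2}-b\Big(\rho-\frac1\rho\Big).
\end{equation}
Here $v$ is evaluated at $(t,\xi+G)$, and $\varphi$ and $b$ at $(t,\xi)$. The
linear part of $\cN$ is $\cL G=G_t-G_{\xi\xi}-2bG_\xi$, and
\begin{equation}\label{NL}
\big|\cN[G]-\cL G\big|
=\Big|\frac{1+\rho}{\rho^2}\,G_\xi G_{\xi\xi}+\frac b\rho\,G_\xi^2\Big|
\le C|G_\xi|\big(|G_\xi|+|G_{\xi\xi}|\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:liouville}]
By Lemma \ref{l:slide}, $w$ is a wave with speed $c$ and $\psi=-w_x>0$. So the
relation $w(t,\xi+g(t,\xi))=U(t,\xi)$ defines a $c$-periodic $C^{1,2}$ function
$g$ with $|g|\le M$. We must show that $g$ is constant.

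If $\xi_1<\xi_2$ and $g(t,\xi_1)>s>g(t,\xi_2)$, then $U(t,\cdot)-w(t,\cdot+s)$ is
negative at $\xi_1$ and positive at $\xi_2$. This is impossible because $U$ is
steepest. Hence $m:=g_\xi\ge0$, and \eqref{N} gives $\cN[g]=0$.

\smallskip\noindent\textbf{Step 1:} \emph{there is a constant $C$ such that}
\begin{equation}\label{key}
m\le C,\qquad |m_\xi|+|g_t|\le Cm,\qquad |\cL g|\le Cm^2 .
\end{equation}
Let $\rho=1+m=\varphi(t,\xi)/\psi(t,\xi+g)$. By \eqref{trap}, and by
\eqref{incr} for both $U$ and $w$,
\begin{align*}
\varphi(t,\xi)&\le C\big(U(t,\xi-1)-U(t,\xi+1)\big)\\
&\le C\big(w(t,\xi-M-1)-w(t,\xi+M+1)\big)\le C\psi(t,\xi+g).
\end{align*}
So $1\le\rho\le C$. By Lemma \ref{l:per},
$\rho_\xi=\rho b-\rho^2(\psi_x/\psi)(t,\xi+g)$ is bounded. Since $\cN[g]=0$, so
is $g_t$. Thus $g$ is Lipschitz, and
$\log\rho=\log\varphi-\log\psi(t,\xi+g)$ is uniformly H\"older.

The equation $\cN[g]=0$ can be written as
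\[
g_t=Am_\xi+Bm,\qquad A=\rho^{-2},\quad B=b\,(1+\rho^{-1}).
\]
Differentiating in $\xi$, we see that $m$ is a nonnegative $c$-periodic weak
solution of \eqref{lin} with $V=0$. Lemma \ref{l:per} gives $|m_\xi|\le Cm$,
which is trivial if $m\equiv0$. The bound on $g_t$ follows from the last
equation, and the bound on $\cL g$ from \eqref{NL}.

\smallskip\noindent\textbf{Step 2:} \emph{construction of two barriers.}
Suppose that $g_-:=\inf g<g_+:=\sup g$. Since $|g_t|\le Cg_\xi$, we have
$g(0,\xi-C|t|)\le g(t,\xi)\le g(0,\xi+C|t|)$. Therefore
\begin{equation}\label{gends}
g(0,\xi)\to g_\pm\quad\text{as }\xi\to\pm\infty.
\end{equation}
Choose $K\ge1$ with $|\cL g|\le(K-1)m^2$, and define $F_\pm$ on $[g_-,g_+]$ by
\[
F_\pm''=\pm KF_\pm',\qquad F_\pm(g_-)=1,\qquad F_\pm(g_+)=0 .
\]
Both functions have strictly negative derivative. As $F_+$ is concave and $F_-$
is convex, $F_-\le F_+$. For $\delta\in(0,1)$ put $G_\pm=\delta F_\pm(g)$. Then
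\[
\pm\cL G_\pm=\delta\,|F_\pm'(g)|\,\big(Km^2\mp\cL g\big)\ge C^{-1}\delta m^2 .
\]
By \eqref{key}, $|\partial_\xi G_\pm|+|\partial_\xi^2G_\pm|\le C\delta m$. So for
small $\delta$ we have $\partial_\xi G_\pm\ge-1/2$ and, by \eqref{NL},
\[
\pm\cN[G_\pm]\ge(C^{-1}\delta-C\delta^2)\,m^2\ge0 .
\]
Let $v_\pm$ be the profiles \eqref{displace} associated with $G_\pm$. By
\eqref{N}, $v_+$ is a supersolution and $v_-$ is a subsolution. Also
$v_-\le v_+$, because $G_-\le G_+$.

\smallskip\noindent\textbf{Step 3:} \emph{the contradiction.}
The solution that equals $v_-$ at time $-n$ stays between $v_-$ and $v_+$.
Letting $n\to\infty$ along a subsequence, we obtain an entire solution $Z$ with
$v_-\le Z\le v_+$.

By \eqref{gends}, $G_-(0,\xi)>\delta/2$ for $\xi$ near $-\infty$. At
$x=\xi+G_-(0,\xi)$ this gives
\[
Z(0,x)\ge U(0,\xi)>U(0,x-\delta/2).
\]
Similarly, $G_+(0,\xi)<\delta/2$ for $\xi$ near $+\infty$, so
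$Z(0,x)<U(0,x-\delta/2)$ for large $x$. Thus $U(0,\cdot-\delta/2)-Z(0,\cdot)$
passes from negative to positive values, although $U$ is steepest. Hence $g$ is
constant.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Under (H2), comparison gives $\hu(t,x-a_-)\le u(t,x)\le\hu(t,x-a_+)$. So the
theorem is a special case of the following statement.

\begin{prop}\label{p:shadow}
Suppose that a minimal terrace exists. Let $u$ be a bounded solution such that,
for some $M>0$ and some function $\eps(t)\to0$,
\begin{equation}\label{shadow}
\hu(t,x+M)-\eps(t)\le u(t,x)\le\hu(t,x-M)+\eps(t)\quad\text{for large $t$ and all $x$}.
\end{equation}
Then the conclusions of Theorem \ref{t:main} hold.
\end{prop}

\begin{proof}
By Theorem \ref{t:exist} we may use the terrace of Section \ref{s:exist}, since
shifting $U_i$ only adds a constant to $\eta_i$. By \eqref{walpha} and
\eqref{shadow}, for large $k$ there is $s_{i,k}$ with
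\[
u(kT,s_{i,k})=\alpha_i,\qquad|s_{i,k}-a_{i,k}|\le M+1 .
\]
Every subsequential limit of $u(t+kT,x+s_{i,k})$ lies between two shifts of $U_i$
and equals $\alpha_i$ at the origin. By Theorem \ref{t:liouville} it is $U_i$.
Hence
\begin{equation}\label{local}
u(t+kT,x+s_{i,k})\to U_i(t,x)\quad\text{locally uniformly as }k\to\infty.
\end{equation}
By \eqref{aik}, $s_{i+1,k}-s_{i,k}\to\infty$, and $s_{i,k+1}-s_{i,k}$ is bounded.
The latter sequence tends to $c_iT$, by \eqref{local} at $t=T$. Choose
$\eta_i\in C^1$, monotone on each interval $[kT,(k+1)T]$, with
$\eta_i(kT)=s_{i,k}-c_ikT$ for large $k$. Its oscillation on these intervals
tends to zero, and (i) and (ii) follow.

To prove (iii), take any $x_j$ and $t_j=k_jT+\tau_j\to\infty$, with
$\tau_j\in[0,T]$. Along a subsequence, $\tau_j\to\tau$ and
$x_j-s_{l,k_j}\to y_l\in[-\infty,\infty]$ for each $l$. Then
\[
U_l(t_j,x_j-\eta_l(t_j))\to U_l(\tau,y_l).
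\]
Moreover $y_1\ge\dots\ge y_N$, and at most one $y_l$ is finite. If $y_i$ is
finite, then $W_{\eta(t_j)}(t_j,x_j)$ tends to $U_i(\tau,y_i)$, and so does
$u(t_j,x_j)$ by \eqref{local}.

Otherwise there is $i\in\{0,\dots,N\}$ with $y_l=\infty$ for $l\le i$ and
$y_l=-\infty$ for $l>i$. Then $W_{\eta(t_j)}(t_j,x_j)\to p_i(\tau)$. By
\eqref{shadow}, \eqref{walpha} and the monotonicity of $\hu$, all limit points of
$u(t_j,x_j)$ lie between $U_{i+1}(\tau,-R)$ and $U_i(\tau,R)$, for every $R$.
(Here $U_0=p$ and $U_{N+1}=0$.) Letting $R\to\infty$ gives
$u(t_j,x_j)\to p_i(\tau)$.

This proves (iii). The same two cases identify all elements of $\Omega(u)$, and
each case occurs for suitable $x_j$. This gives \eqref{Omega}.
\end{proof}

\section{Convergence in a multistable case: proof of Theorem \ref{t:multi}}
\label{s:multi}

\subsection{Stability of the platforms}

\begin{lemma}\label{l:ends}
Let $f_u$ be locally Lipschitz in $u$, uniformly in $t$. Let $U$ be a decreasing
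wave connecting $q_-$ to $q_+$ with speed $c$. If $c\le0$, then $q_-$ is stable
from above. If $c\ge0$, then $q_+$ is stable from below.
\end{lemma}

\begin{proof}
Replacing $U$ by $p(t)-U(t,-x)$ exchanges the two statements, so let $c\le0$.
Let $\Phi(t,s)$ solve \eqref{ODE} with $\Phi(0,s)=s\in[0,p(0)]$. For
$0\le t\le T$, the function $\log\Phi_s=\int_0^tf_u(\tau,\Phi)\,d\tau$ is
Lipschitz in $s$, with some constant $K>0$. Put $Y(s)=1-\me^{-Ks}$. Then
$\Phi(t,Y^{-1}(y))$ is convex in $y$, because its derivative
$\Phi_s\me^{Ks}/K$ is nondecreasing.

Let $y(t,x)$ solve the heat equation with $y(0,x)=Y(U(0,x))$. By convexity,
$\Phi(t,Y^{-1}(y(t,x)))$ is a weak subsolution, equal to $U$ at $t=0$. With
$s(x)=Y^{-1}(y(T,x))$, comparison gives
\[
\Phi(T,s(x))\le U(T,x)=U(0,x-cT)\le U(0,x).
\]
Note that $s(x)$ decreases strictly to $q_-(0)$. If $q_-$ is unstable from above,
then $\Phi(T,s)>s$ for all $s$ slightly larger than $q_-(0)$. It follows that
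$y(T,x)<y(0,x)$ on some half-line $[R,\infty)$. This contradicts
\[
\int_R^\infty\big(y(T,x)-y(0,x)\big)\,dx=-\int_0^Ty_x(t,R)\,dt>0.\qedhere
\]
\end{proof}

\begin{remark}\label{r:ex}
The Lipschitz hypothesis cannot be dropped. Take $T=2\pi$ and a smooth function
$\psi(t,x)$, periodic in $t$, with $\psi=-2\log|x|+|x|^{-1/4}\sin(|x|+t)$ for
$|x|\ge1$. Set
\[
U(t,x)=\int_x^\infty\me^{\psi(t,y)}dy,\qquad p(t)=U(t,-\infty),\qquad
f(t,U)=U_t-U_{xx}.
\]
Extend $f$ by $0$ for $u\le0$ and by $p'(t)$ for $u\ge p(t)$. Then $f$ is
Lipschitz. Also $f_u$ is continuous, because
$f_u(t,U)=\psi_t-\psi_{xx}-\psi_x^2\to0$ as $|x|\to\infty$. Since $U$ connects
$0$ to $p$, the minimal terrace consists of one wave.

The solutions of \eqref{ODE} strictly between $0$ and $p$ are $U(t,\xi(t))$ with
$\xi'=-\psi_x(t,\xi)$. If $\xi(0)=\eps^{-4}$ with $\eps$ small, then
$\xi'=-\eps\cos(\xi+t)+O(\eps^4)$ on $[0,2\pi]$. Two Picard iterations give
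\[
\xi(2\pi)-\xi(0)=-\pi\eps^2+O(\eps^3)<0 .
\]
So $0$ is unstable from above and, by symmetry, $p$ is unstable from below. Thus
Lemma 2.6 and Theorem 1.8(i) of \cite{DM} require more than $C^1$ regularity.
Our proof of Theorem \ref{t:main} uses neither statement.
\end{remark}

From now on Assumption \ref{a:multi} holds. An accumulation point of $\Xp$ would
be stable from one side, hence linearly stable, hence isolated. So $\Xp$ is
finite and Theorem \ref{t:exist} applies. For $0<i<N$ we have $c_i\le0$ or
$c_{i+1}\ge0$. By Lemma \ref{l:ends}, every platform is therefore linearly
stable.

We can thus fix $\beta,\delta>0$ and $T$-periodic functions $\theta_i\ge1$ such
that
\begin{equation}\label{theta}
\theta_i'\ge\big(f_u(t,p_i)+3\beta\big)\theta_i,\qquad
|f_u(t,v)-f_u(t,p_i)|\le\beta\ \text{ for }|v-p_i|\le2\delta,
\end{equation}
and such that the strips $|v-p_i(t)|\le2\delta$ are disjoint. Using a cut-off in
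$v-p_i(t)$, choose a $T$-periodic function $\Theta(t,v)\ge1$, bounded in
$C^{1,2}$, that equals $\theta_i(t)$ when $|v-p_i(t)|\le\delta$.

\subsection{Global convergence}
The next lemma serves for both parts of the theorem.

\begin{lemma}\label{l:fm}
Given $\kappa,\Lambda>0$ and $\nu\in(0,\beta]$, there are $\eps_0,C>0$ with the
following property. Let $t_0\ge0$, $0<\eps\le\eps_0$ and
$r(t)=\eps\me^{-\nu(t-t_0)}$. Let $v\in C^{1,2}([t_0,\infty)\times\R)$ satisfy
$0\le v\le p$, $-\Lambda\le v_x\le0$, and
\[
v_x\le-\kappa\ \text{ wherever }\min_i|v-p_i|\ge\delta,\qquad
|v_t-v_{xx}-f(t,v)|\le\beta r.
\]
If $u$ is a bounded solution with $u\le v+\eps$ at $t=t_0$, then
$u(t,x)\le v(t,x-C\eps)+Cr(t)$ for $t\ge t_0$. If $u\ge v-\eps$ at $t=t_0$, then
$u(t,x)\ge v(t,x+C\eps)-Cr(t)$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
Put $E=v_t-v_{xx}-f(t,v)$ and $\ell(t)=K\int_{t_0}^tr$. Set
$\bar v=v+r\,\Theta(t,v)$, where $v$ and $E$ are now evaluated at
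$(t,x-\ell(t))$. Then
\begin{align*}
\bar v_t-\bar v_{xx}-f(t,\bar v)={}&(1+r\Theta_v)(E+Kr|v_x|)+f(t,v)-f(t,v+r\Theta)\\
&+r\big(\Theta_t+\Theta_vf(t,v)-\nu\Theta-\Theta_{vv}v_x^2\big).
\end{align*}
Take $\eps_0$ so small that $r\Theta\le\delta$ and $r|\Theta_v|\le1/2$. Where
$|v-p_i|<\delta$, the right side is at least $E+\beta r\theta_i\ge0$, by
\eqref{theta}. Elsewhere it is at least $r(K\kappa/2-C)$, with $C$ independent of
$K$. So for large $K$ the function $\bar v$ is a supersolution, and
$u\le\bar v$. Since $\ell\le K\eps/\nu$, the upper bound follows. Reversing the
signs of $r$ and $\ell$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:multi}\,{\rm(i)}]
By \eqref{Omega} for $\hu$ and compactness, there are $\kappa,\Lambda$ such that
all spatial shifts of $\hu$ satisfy the hypotheses of Lemma \ref{l:fm}, with
$\nu=\beta$, for every large $t_0$.

The solution $u$ lies between the solutions of \eqref{ODE} starting from
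$\inf u_0$ and $\sup u_0$. Let $h$ be the solution starting from
$\limsup_{x\to\infty}u_0$. Comparison with a linear heat equation gives
$(u-h)_+\le\me^{Lt}\me^{t\partial_x^2}(u_0-h(0))_+$, which tends to zero as
$x\to\infty$ for each $t$. A symmetric bound holds as $x\to-\infty$.

By (H3), for large $t_0$ the function $u(t_0,\cdot)$ therefore takes values in
$[-\eps_0/2,p(t_0)+\eps_0/2]$. It is within $\eps_0/2$ of $p(t_0)$ near $-\infty$
and of $0$ near $+\infty$. Hence, for large $M$,
\[
\hu(t_0,x+M)-\eps_0\le u(t_0,x)\le\hu(t_0,x-M)+\eps_0 .
\]
Lemma \ref{l:fm} gives \eqref{shadow}, and Proposition \ref{p:shadow} applies.
\end{proof}

\subsection{Exponential convergence}
Write $\varphi_i=-\partial_xU_i$.

\begin{lemma}\label{l:linear}
{\rm(a)} For some $\lambda>0$, each $U_i$ approaches its end states at the rate
$O(\me^{-\lambda|x-c_it|})$.

{\rm(b)} If $z_t=z_{xx}+f_u(t,U_i)z$ on $\R^2$ and $|z|\le C\varphi_i$, then $z$
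is a constant multiple of $\varphi_i$.
\end{lemma}

\begin{proof}
Choose $R$ so that $U_i$ is within $\delta$ of its end states for
$|x-c_it|\ge R$. On the half-plane $x-c_it\ge R$, consider $z_t=z_{xx}+Vz$ with
$V$ bounded and $V\le f_u(t,p_i)+\beta$. A bounded subsolution that is
nonpositive on the boundary is nonpositive everywhere. To see this, compare it
with $C\theta_i(t)\me^{-\beta(t-t_0)}$ and let $t_0\to-\infty$. The same maximum
principle holds on $x-c_it\le-R$, with $p_{i-1}$ in place of $p_i$.

(a) Apply this principle to $U_i-p_i-C\theta_i\me^{-\lambda(x-c_it)}$, where
$\lambda^2+|c_i|\lambda\le\beta$. The other end is symmetric.

(b) Let $\sigma=(T,c_iT)$, $y=z(\cdot+\sigma)-z$ and $S=\sup y/\varphi_i$. Choose
$P_n$ with $(y/\varphi_i)(P_n)\to S$. By \eqref{harnack} applied to
$S\varphi_i-y$, we have $(y/\varphi_i)(P_n-j\sigma)\to S$ for each $j\ge1$.
Summing over $1\le j\le\ell$ gives $\ell S\le2C$ for every $\ell$, so $S\le0$.
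The same holds for $-z$. Hence $z$ is $c_i$-periodic.

Let $s=\sup z/\varphi_i$, and suppose that $s\varphi_i-z\not\equiv0$. By Lemma
\ref{l:per}, $s\varphi_i-z\ge\eps\varphi_i$ on $|x-c_it|\le R$ for some
$\eps>0$. The maximum principle above extends this inequality to $\R^2$,
contrary to the definition of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:multi}\,{\rm(ii)}]
Let $\omega=\min_i(c_{i+1}-c_i)$, with $\omega=1$ if $N=1$, and let
$\nu=\min\{\beta,\lambda\omega/8\}$. Use the maximum norm on $\R^N$. Call a pair
$(k,\eta)\in\mathbb N\times\R^N$ \emph{admissible} if $|\eta|\le\omega kT/4$,
and put
\[
e(k,\eta)=\|u(kT,\cdot)-W_\eta(kT,\cdot)\|_{L^\infty}+\me^{-\nu kT}.
\]

For an admissible pair and $t\ge kT$, the points $c_lt+\eta_l$ are at least
$\omega t/2$ apart. If $c_it+\eta_i$ is the one nearest to $x$, then by Lemma
\ref{l:linear}(a) all the other waves are within $C\me^{-2\nu t}$ of an end state
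at $(t,x)$. Consequently $W_\eta=U_i(t,x-\eta_i)+O(\me^{-2\nu t})$ there, and
\[
\partial_tW_\eta-\partial_x^2W_\eta-f(t,W_\eta)
=\sum_l\big(f(t,U_l)-f(t,p_l)\big)-f(t,W_\eta)=O(\me^{-2\nu t}).
\]
If $e=e(k,\eta)$ is small, then $k$ is large. So Lemma \ref{l:fm} applies to
$v=W_\eta$, with $t_0=kT$, $\eps=e$, and constants independent of $(k,\eta)$.
Together with \eqref{incr} it gives
\begin{equation}\label{stab}
|u-W_\eta|(t,x)\le C_1e\Big(\sum_l\varphi_l(t,x-\eta_l)+\me^{-\nu(t-kT)}\Big)
\quad(t\ge kT).
\end{equation}

\smallskip\noindent\textbf{Claim.} \emph{There are $n\ge1$ and $\eps_1>0$ such
that, for every admissible pair with $e(k,\eta)\le\eps_1$, some $\eta'$
satisfies}
\[
|\eta'-\eta|\le C_1e(k,\eta),\qquad e(k+n,\eta')\le\tfrac12e(k,\eta).
\]

Suppose not. For each $j$, let $(k_j,\eta^j)$ be a counterexample for $n=j$ and
$\eps_1=1/j$. Put $e_j=e(k_j,\eta^j)$ and $t_j=(k_j+j)T$. For each $i$ consider
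\[
z_{i,j}(t,x)=e_j^{-1}\,(u-W_{\eta^j})(t+t_j,\;x+c_it_j+\eta^j_i).
\]
This function solves a linear equation whose potential tends locally uniformly to
$f_u(t,U_i)$ and whose source term is $O(\me^{-\nu(t+jT)})$. By \eqref{stab} and
parabolic estimates, a subsequence converges locally uniformly to a solution as
in Lemma \ref{l:linear}(b), bounded by $C_1\varphi_i$. The limit is therefore
$s_i\varphi_i$, with $|s_i|\le C_1$.

Far from all the fronts, the bracket in \eqref{stab} is small at time $t_j$.
Hence, at that time and uniformly in $x$,
\[
u-W_{\eta^j}=e_j\sum_ls_l\,\varphi_l(t_j,x-\eta_l^j)+o(e_j)
=W_{\eta^j+e_js}-W_{\eta^j}+o(e_j).
\]
Also $\me^{-\nu t_j}\le\me^{-\nu jT}e_j$. Thus $e(k_j+j,\eta^j+e_js)=o(e_j)$, a
contradiction. The claim is proved.

\smallskip
Reduce $\eps_1$ so that \eqref{stab} holds for $e\le\eps_1$ and
$C_1\eps_1\le\omega T/4$. Then $(k+n,\eta')$ is again admissible. By part (i), we
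can start from $(k,\eta(kT))$ with $k$ large and apply the claim repeatedly. We
obtain vectors $\eta^{(j)}$ with $e(k+jn,\eta^{(j)})\le2^{-j}\eps_1$, converging
to some $\bar\eta$ with $|\eta^{(j)}-\bar\eta|\le C2^{-j}$. By \eqref{stab},
\[
|u-W_{\bar\eta}|\le C2^{-j}\quad\text{for }t\ge(k+jn)T .
\]
As $u$ is bounded, this is the required estimate with $\mu=(\log2)/(nT)$.
Comparing it with Theorem \ref{t:main}(iii) at $x=c_it+\bar\eta_i$ gives
$U_i(t,c_it+\bar\eta_i-\eta_i(t))-U_i(t,c_it)\to0$. Since $\partial_xU_i<0$, we
conclude that $\eta_i(t)\to\bar\eta_i$.
\end{proof}

\end{document}
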